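\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{\hfill$\square$\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Example}]}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cc}{\mathbf{c}}
\renewcommand{\arraystretch}{1.4}

\begin{document}
\title{Linear codes with two or three weights from arbitrary bent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
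\maketitle

\begin{abstract}
Tang, Li, Qi, Zhou and Helleseth obtained two-weight and three-weight linear codes from $p$-ary bent functions that are weakly regular and homogeneous. This paper determines exactly which bent functions give their weight distributions. Homogeneity is replaced by the invariance of the defining set under scalars, which is necessary. Weak regularity is necessary in even dimension, but it is not needed for the zero set in odd dimension. We also find the weight distributions for all homogeneous plateaued functions, with no assumption on the dual. Further, we prove that every planar function on $\F_{p^2}$ is quadratic, and that all components of a homogeneous planar function on $\F_{p^3}$ or $\F_{p^4}$ are weakly regular. It follows that the problem of Ding and Ding on codes from planar functions has a positive answer in every odd dimension and in dimensions two and four. Even dimensions $m\ge 6$ remain open.
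\end{abstract}

\section{Introduction}
In what follows $p$ is an odd prime, $m\ge 2$, $q=p^m$, and $\Tr$ is the trace from $\F_q$ onto $\F_p$. A defining set $D=\{d_1,\dots,d_n\}\subseteq\F_q^\times$ gives the linear code
$$
\C_D=\{\cc_\beta=(\Tr(\beta d_1),\dots,\Tr(\beta d_n)):\beta\in\F_q\}.
$$
Its weight distribution lists the Hamming weights $\wt(\cc_\beta)$, $\beta\ne0$, with their multiplicities. Codes with two or three weights are closely tied to strongly regular graphs \cite{CK} and to secret sharing \cite{DD}. We call $D$ a \emph{cone} if $aD=D$ for all $a\in\F_p^\times$.

For $f:\F_q\to\F_p$ and $S\subseteq\F_p$, let
$$
D_{f,S}=\{x\in\F_q^\times: f(x)\in S\}.
$$
We write $D_f$, $D_{f,sq}$ and $D_{f,nsq}$ when $S$ is $\{0\}$, the set of nonzero squares and the set of nonsquares. We call $f$ \emph{homogeneous} if $f(0)=0$ and $f(ax)=a^hf(x)$ for all $a\in\F_p^\times$ and $x\in\F_q$, where $h$ is an integer with $\gcd(h-1,p-1)=1$.

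Ding and Ding \cite{DD} computed the weight distribution of $\C_{D_f}$ for $f(x)=\Tr(x^2)$. They asked whether it is the same for $f(x)=\Tr(F(x))$ whenever $F$ is a planar function with
\begin{equation}\label{eq:DD}
F(0)=0,\qquad F(-x)=F(x),\qquad F(ax)=a^hF(x)\quad(a\in\F_p^\times,\ x\in\F_q)
\end{equation}
for some $h$. Zhou et al.\ \cite{ZLFH} treated quadratic functions. Tang et al.\ \cite{TLQZH} determined the weight distributions of $\C_{D_f}$, $\C_{D_{f,sq}}$ and $\C_{D_{f,nsq}}$ for the class $\mathcal{RF}$ of homogeneous weakly regular bent functions. This answers the question whenever $\Tr(F(x))$ is weakly regular, as it is for the known planar functions. They record as open whether the components of every planar function are weakly regular.

Later work went in two directions. Mesnager and S{\i}nak \cite{MS} passed to weakly regular plateaued functions. \"Ozbudak and Pelen \cite{OP} and Wei et al.\ \cite{WWF} used functions that are not weakly regular. The weight distributions in \cite{WWF} are found for homogeneous plateaued functions whose dual is bent relative to the Walsh support. In the converse direction, Hyun and Lee \cite{HL} proved that, for homogeneous bent functions in even dimension, the strongly regular graphs of \cite{CTZ,FWXY} arise only in the weakly regular case. Wu et al.\ \cite{WHL} studied when all level sets of a bent function together form an association scheme.

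In this paper we start from an arbitrary bent function $f$ with $f(0)=0$, and we find necessary and sufficient conditions for the conclusions of \cite{TLQZH}.
\begin{itemize}
\item For even $m$ and any nonempty proper subset $S$ of $\F_p$, the code $\C_{D_{f,S}}$ has the two-weight distribution if and only if $D_{f,S}$ is a cone and $f$ is weakly regular (Theorem \ref{thm:even}).
\item For odd $m$, the code $\C_{D_f}$ has the three-weight distribution if and only if $D_f$ is a cone (Theorem \ref{thm:odd}).
\item For odd $m$, both $\C_{D_{f,sq}}$ and $\C_{D_{f,nsq}}$ have their three-weight distributions if and only if both sets are cones and either $p=3$ or $f$ is weakly regular (Theorem \ref{thm:oddsq}).
\end{itemize}
Next, we remove the assumption on the dual in \cite{WWF} (Theorem \ref{thm:plat}). Finally, we turn to planar functions. We show that every planar function on $\F_{p^2}$ is quadratic (Theorem \ref{thm:two}), and that the components of a planar function satisfying (\ref{eq:DD}) are weakly regular for $m=3,4$ (Theorem \ref{thm:four}). This settles the problem of Ding and Ding for all odd $m$ and for $m=2,4$. For even $m\ge6$ we prove only that the problem is equivalent to weak regularity, and that the weight distribution is determined up to one parameter.

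Section II collects the counting lemmas. Section III proves the three characterizations. Section IV deals with homogeneous plateaued functions. Section V studies the sign of the Walsh transform of planar functions, and Section VI concludes.

\section{Preliminaries}
Let $\eta$ be the quadratic character of $\F_p$, with $\eta(0)=0$. Let $p^*=\eta(-1)p$ and $\zeta=e^{2\pi\sqrt{-1}/p}$. The symbol $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\subsection{Cyclotomic field $\Q(\zeta)$}
The following facts are standard \cite{IR}.
\begin{lemma}\label{lem:cyc}
{\rm (i)} Rational numbers $n_j$ $(j\in\F_p)$ satisfy $\sum_j n_j\zeta^j=0$ if and only if they are all equal. Hence the $n_j$ are determined by $\sum_jn_j\zeta^j$ and $\sum_jn_j$.

{\rm (ii)} We have $\sqrt{p^*}=\sum_j\eta(j)\zeta^j$. The automorphism $\sigma_a:\zeta\mapsto\zeta^a$ $(a\in\F_p^\times)$ maps $\sqrt{p^*}$ to $\eta(a)\sqrt{p^*}$.

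{\rm (iii)} The ideal $(1-\zeta)$ of $\Z[\zeta]$ contains $\sqrt{p^*}$ and meets $\Z$ in $p\Z$.
\end{lemma}

\subsection{Bent and plateaued functions}
The Walsh transform of $f:\F_q\to\F_p$ is $\W_f(\beta)=\sum_{x}\zeta^{f(x)+\Tr(\beta x)}$. The function $f$ is \emph{$t$-plateaued} if $|\W_f(\beta)|^2\in\{0,p^{m+t}\}$ for all $\beta$. By Parseval's identity, $\W_f$ is then nonzero at exactly $p^{m-t}$ points. \emph{Bent} means $t=0$. By \cite{KSW,HLL},
\begin{equation}\label{eq:walsh}
\W_f(\beta)=\varepsilon_f(\beta)\sqrt{p^*}^{\,m+t}\zeta^{f^*(\beta)},\qquad \varepsilon_f(\beta)\in\{0,1,-1\},
\end{equation}
where $f^*:\F_q\to\F_p$ is the \emph{dual} of $f$. We put $f^*(\beta)=0$ if $\varepsilon_f(\beta)=0$. A bent function is \emph{weakly regular} if $\varepsilon_f$ is constant.

To treat both parities together, put
$$
\tau_f(\beta)=\eta(-1)^{\lfloor (m+t)/2\rfloor}\varepsilon_f(\beta),\qquad \tau=\tau_f(0),\qquad \kappa=p^{\lceil (m+t)/2\rceil-2},
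$$
and for $v\in\F_p$ put
$$
\rho(v)=\begin{cases}p[v=0]-1,& m+t\text{ even},\\ \eta(v),& m+t\text{ odd}.\end{cases}
$$
Then $\sum_v\rho(v)=0$, and (\ref{eq:walsh}) becomes
\begin{equation}\label{eq:walsh2}
\W_f(\beta)=p\kappa\,\tau_f(\beta)\sum_{j\in\F_p}\rho(j-f^*(\beta))\,\zeta^j .
\end{equation}
For $S\subseteq\F_p$, let $s=|S|$, $e=[0\in S]$, $N_S=|f^{-1}(S)|$, and
$$
\rho_S(v)=\sum_{j\in S}\rho(j-v),\qquad \phi_S(\beta)=\tau_f(\beta)\rho_S(f^*(\beta)),\qquad X_S(\beta)=\frac1{p-1}\sum_{z\in\F_p^\times}\phi_S(z\beta).
$$
Note that $X_S(0)=\phi_S(0)$.

\subsection{Exponential sums and weights}
In this subsection $f$ is $t$-plateaued, and $\cc_\beta$ denotes a codeword of $\C_{D_{f,S}}$.

\begin{lemma}\label{lem:count}
For $\beta\ne0$,
\begin{align}
N_S&=sp^{m-1}+p\kappa X_S(0),\label{eq:N}\\
\#\{x\in\F_q:f(x)\in S,\ \Tr(\beta x)=0\}&=sp^{m-2}+\kappa\sum_{z\in\F_p}\phi_S(z\beta),\label{eq:Nbeta}\\
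\wt(\cc_\beta)&=(p-1)\big(sp^{m-2}+\kappa(X_S(0)-X_S(\beta))\big).\label{eq:wt}
\end{align}
If $\tau\ne0$, then $N_S$ is odd if and only if $f^*(0)\in S$.
\end{lemma}
\begin{pf}
By additivity we may take $S=\{j\}$. Let $n_j$ be the left side of (\ref{eq:Nbeta}). Then $\sum_jn_j=p^{m-1}$ and $\sum_jn_j\zeta^j=\frac1p\sum_{z\in\F_p}\W_f(z\beta)$. So (\ref{eq:Nbeta}) follows from (\ref{eq:walsh2}) and Lemma \ref{lem:cyc}(i). The same argument applied to $\W_f(0)$ gives (\ref{eq:N}), and (\ref{eq:wt}) is the difference of the two. The last claim holds because $\rho(v)$ is even only for $v=0$.
\end{pf}

The first equivalence below is a special case of a theorem of Ward \cite{Ward}.
\begin{lemma}\label{lem:cone}
The following are equivalent: $D_{f,S}$ is a cone; all weights of $\C_{D_{f,S}}$ are divisible by $p-1$; $X_S$ is integer-valued. If these conditions hold and $f(0)=0$, then
\begin{equation}\label{eq:moments}
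p\kappa\sum_{\beta\ne0}X_S(\beta)=qe-N_S,\qquad (p\kappa)^2\sum_{\beta\ne0}X_S(\beta)^2=N_S(q-N_S).
\end{equation}
If in addition $f$ is bent, then $f^*(0)\in S$ if and only if $0\in S$.
\end{lemma}
\begin{pf}
The weights of a code defined by a cone are clearly divisible by $p-1$. Conversely, let $n=|D_{f,S}|$, fix $x\ne0$, and let $\mu=|D_{f,S}\cap\F_px|$. Let $\beta$ run over representatives of $\F_q^\times/\F_p^\times$. Counting coordinate by coordinate gives
$$
\sum_\beta\wt(\cc_\beta)=p^{m-1}n,\qquad \sum_{\beta:\ \Tr(\beta x)=0}\wt(\cc_\beta)=p^{m-2}(n-\mu).
$$
If $p-1$ divides all weights, it divides $n$ and $\mu$. So $\mu\in\{0,p-1\}$ and $D_{f,S}$ is a cone. The third condition is equivalent to the second by (\ref{eq:wt}), since $(p-1)X_S(\beta)$ is an integer and $\kappa$ is a power of $p$.

For a cone and $\beta\ne0$, every nonzero symbol occurs equally often in $\cc_\beta$. Hence
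$$
\sum_{x\in f^{-1}(S)}\zeta^{\Tr(\beta x)}=N_S-\frac{p}{p-1}\wt(\cc_\beta)=p\kappa X_S(\beta).
$$
Fourier inversion at $0$ and Parseval's identity give (\ref{eq:moments}). Finally, a cone has even size, so $N_S\equiv e\pmod 2$, and Lemma \ref{lem:count} gives the last claim.
\end{pf}

\begin{lemma}\label{lem:div}
Let $m$ be even, $f$ bent and $0<s<p$. If all weights of $\C_{D_{f,S}}$ are divisible by $p^{m/2-1}$, then $f$ is weakly regular. In particular, every bent function on $\F_{p^2}$ is weakly regular.
\end{lemma}
\begin{pf}
Here $\phi_S(\beta)\equiv-s\tau_f(\beta)\pmod p$ and $p\kappa=p^{m/2-1}$. Fix $\beta\ne0$, and let $k$ be the number of $z\in\F_p^\times$ with $\tau_f(z\beta)\ne\tau$. By (\ref{eq:wt}),
$$
0\equiv\wt(\cc_\beta)/\kappa\equiv-s\sum_{z\in\F_p^\times}(\tau-\tau_f(z\beta))=-2s\tau k\pmod p .
$$
Since $k\le p-1$, we get $k=0$.
\end{pf}

The next lemma finds the value distribution of the dual of an even function, whether or not that dual is bent. For $v\in\F_p$ put
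$$
M_v=p^{m-t-1}+\tau p^{1-t}\kappa\,\rho(-v).
$$
\begin{lemma}\label{lem:dual}
Let $f(0)=0$.

{\rm (i)} If $f$ is weakly regular bent, then $f^*$ takes each value $v$ exactly $M_v$ times.

{\rm (ii)} If $f(-x)=f(x)$ for all $x$, then $\tau\ne0$ and $f^*(0)=0$. Moreover, there is an integer $r\ge0$ such that for every $v\in\F_p$,
$$
\#\{\beta:\tau_f(\beta)=-\tau,\ f^*(\beta)=v\}=r,\qquad \#\{\beta:\tau_f(\beta)=\tau,\ f^*(\beta)=v\}=M_v-r .
$$
\end{lemma}
\begin{pf}
In case (ii), $N_{\{j\}}$ is odd only for $j=0$. By Lemma \ref{lem:count}, $\tau\ne0$ and $f^*(0)=0$.

In both cases put $\gamma=\varepsilon_f(0)\sqrt{p^*}^{\,m+t}$, and let $T_\pm$ be the sum of $\zeta^{f^*(\beta)}$ over all $\beta$ with $\tau_f(\beta)=\pm\tau$. Fourier inversion gives
$$
\gamma(T_+-T_-)=\sum_\beta\W_f(\beta)=q .
$$
In case (i), $T_-=0$ trivially. In case (ii), we have $\gamma=\W_f(0)$ and
$$
\gamma^2\sigma_2(T_++T_-)=\sum_\beta\W_f(\beta)^2=q\sum_x\zeta^{f(x)+f(-x)}=q\,\sigma_2(\gamma).
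$$
Since $\gamma^2$ is rational, this gives $\gamma(T_++T_-)=q$. So again $T_-=0$, and Lemma \ref{lem:cyc}(i) yields the integer $r$.

In both cases, therefore,
$$
T_++T_-=q/\gamma=p^{-t}\bar\gamma=\tau p^{1-t}\kappa\sum_v\rho(-v)\zeta^v .
$$
The sum on the left has $p^{m-t}$ terms, so exactly $M_v$ of them equal $\zeta^v$.
\end{pf}

The following computation is taken from \cite[Section II]{TLQZH}. It does not use weak regularity.
\begin{lemma}\label{lem:hom}
Let $f$ be homogeneous. Then $f(-x)=f(x)$, and for $z\in\F_p^\times$ we have $\tau_f(z\beta)=\tau_f(\beta)$ and $\eta(f^*(z\beta))=\eta(f^*(\beta))$. If $S$ is $\{0\}$, the set of nonzero squares or the set of nonsquares, then $X_S=\phi_S$.
\end{lemma}
\begin{pf}
Choose $l$ with $l(h-1)\equiv1\pmod{p-1}$. Both $h$ and $l+1$ are even, so $f$ is even. The substitution $x\mapsto z^lx$ gives $\W_f(z\beta)=\sigma_{z^{l+1}}(\W_f(\beta))$, and $z^{l+1}$ is a square. This proves the claims on $\tau_f$ and $f^*$. For the three sets $S$, the value $\rho_S(v)$ depends only on $\eta(v)$.
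\end{pf}

\section{The weight distributions of linear codes from arbitrary bent functions}
In this section $f$ is any bent function with $f(0)=0$. For the sets $D_f$, $D_{f,sq}$ and $D_{f,nsq}$, Tables \ref{t:even}--\ref{t:oddsq} are the weight distributions found in \cite{TLQZH} for $f\in\mathcal{RF}$, written in terms of $\tau$. For $m\ge3$ all the listed weights are positive, so the codes have dimension $m$.

\begin{table}[htbp]
\caption{The weight distribution of $\C_{D_{f,S}}$ for even $m$}\label{t:even}
\centering
\begin{tabular}{|c|c|}\hline
Weight & Multiplicity\\\hline
$(p-1)\big(sp^{m-2}+\tau(e-1)p^{m/2-1}\big)$ & $n=sp^{m-1}+\tau(pe-s)p^{m/2-1}-e$\\\hline
$(p-1)\big(sp^{m-2}+\tau e\,p^{m/2-1}\big)$ & $q-1-n$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:even}
Let $m$ be even and let $S$ be a nonempty proper subset of $\F_p$. The following are equivalent.

{\rm (a)} $\C_{D_{f,S}}$ has length $n$ and the weight distribution in Table \ref{t:even}.

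{\rm (b)} $D_{f,S}$ is a cone, and $\wt(\cc_\beta)$ takes at most two values for $\beta\ne0$.

{\rm (c)} All weights of $\C_{D_{f,S}}$ are divisible by $(p-1)p^{m/2-1}$.

{\rm (d)} $D_{f,S}$ is a cone and $f$ is weakly regular.
\end{theorem}
\begin{pf}
Write $X=X_S$, and note that $\rho_S(v)=p[v\in S]-s$. If $D_{f,S}$ is a cone, then Lemma \ref{lem:cone} shows that $X$ is integer-valued and $X(0)=\tau(pe-s)$. Also $|X|\le p-1$.

(a)$\Rightarrow$(b) follows from Lemma \ref{lem:cone}.

(b)$\Rightarrow$(c). For $m=2$ this is Lemma \ref{lem:cone}. Let $m\ge4$ and $Q=p^{m/2}$. Let $\lambda,\lambda'$ be the values of $X$ on $\F_q^\times$, possibly equal. By (\ref{eq:N}), (\ref{eq:moments}) and the identity $(p-2s)X(0)=\tau(X(0)^2-s(p-s))$, we have
$$
\sum_{\beta\ne0}X(\beta)=\tau X(0)(Q-\tau),\qquad \sum_{\beta\ne0}X(\beta)^2=\big(s(p-s)Q+\tau X(0)^2\big)(Q-\tau).
$$
Dividing $\sum_{\beta\ne0}(X(\beta)-\lambda)(X(\beta)-\lambda')=0$ by $Q-\tau$ gives
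$$
Q\big(s(p-s)+\lambda\lambda'\big)=-\tau(X(0)-\lambda)(X(0)-\lambda').
$$
If one factor on the right vanishes, say $\lambda=X(0)$, then $\lambda'=-s(p-s)/X(0)=X(0)\pm p$. Otherwise both factors are nonzero and less than $p^2$ in absolute value, while $p^2$ divides their product. Then $p$ divides both. In either case $X(\beta)\equiv X(0)\pmod p$ for all $\beta$, and (c) follows from (\ref{eq:wt}).

(c)$\Rightarrow$(d) follows from Lemmas \ref{lem:cone} and \ref{lem:div}.

(d)$\Rightarrow$(a). The length is given by (\ref{eq:N}). For $\beta\ne0$, let $k$ be the number of $z\in\F_p^\times$ with $f^*(z\beta)\in S$. Then $X(\beta)=\tau\big(\frac{pk}{p-1}-s\big)$. This is an integer, so $k\in\{0,p-1\}$ and $X(\beta)=\tau(p[f^*(\beta)\in S]-s)$. By (\ref{eq:wt}), $\cc_\beta$ has the first weight of Table \ref{t:even} if $f^*(\beta)\in S$, and the second weight otherwise. By Lemma \ref{lem:dual}(i), the first case occurs for $\sum_{v\in S}M_v-e=n$ nonzero elements $\beta$.
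\end{pf}

By \cite{CK}, condition (b) says that $D_{f,S}$ is a cone and a partial difference set. So Theorem \ref{thm:even} also extends the characterization of Hyun and Lee \cite{HL} to all bent functions and all sets $S$.

\begin{example}
Define $\theta:\F_{25}\to\F_5^\times$ by $\theta(1)=2$, $\theta(2)=3$, and $\theta(y)=1$ otherwise. The map $y\mapsto\theta(y)y$ is a transposition. So $f(x,y)=\theta(y)\Tr_{25/5}(xy)$ is a bent function on $\F_{25}^2\cong\F_{5^4}$ with $\tau_f\equiv1$. It is not even, so $f\notin\mathcal{RF}$. The set $D_f$ is a cone, and $\C_{D_f}$ is a $[144,4,100]$ code with weight enumerator $1+144z^{100}+480z^{120}$. The set $D_{f,sq}$ is not a cone, so its code does not have the distribution in Table \ref{t:even}.
\end{example}

\begin{table}[htbp]
\caption{The weight distribution of $\C_{D_f}$ for odd $m$}\label{t:odd}
\centering
\begin{tabular}{|c|c|}\hline
Weight & Multiplicity\\\hline
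$(p-1)p^{m-2}$ & $p^{m-1}-1$\\\hline
$(p-1)(p^{m-2}-p^{(m-3)/2})$ & $\frac{p-1}2(p^{m-1}+p^{(m-1)/2})$\\\hline
$(p-1)(p^{m-2}+p^{(m-3)/2})$ & $\frac{p-1}2(p^{m-1}-p^{(m-1)/2})$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:odd}
Let $m$ be odd. Then $\C_{D_f}$ has length $p^{m-1}-1$ and the weight distribution in Table \ref{t:odd} if and only if $D_f$ is a cone.
\end{theorem}
\begin{pf}
Necessity follows from Lemma \ref{lem:cone}. Let $D_f$ be a cone and write $X=X_{\{0\}}$. We have $\phi_{\{0\}}(\beta)=\tau_f(\beta)\eta(-f^*(\beta))$, so $|X|\le1$. By Lemma \ref{lem:cone}, $X$ takes values in $\{0,1,-1\}$ and $f^*(0)=0$. Hence $X(0)=0$ and $N_{\{0\}}=p^{m-1}$. Now (\ref{eq:moments}) reads
$$
\sum_{\beta\ne0}X(\beta)=(p-1)p^{(m-1)/2},\qquad\sum_{\beta\ne0}X(\beta)^2=(p-1)p^{m-1}.
$$
So $X$ takes the value $\pm1$ exactly $\frac{p-1}2(p^{m-1}\pm p^{(m-1)/2})$ times, and (\ref{eq:wt}) gives the table.
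\end{pf}

Three-weight codes from homogeneous functions that are not weakly regular already occur in \cite{OP,WWF}. Theorem \ref{thm:odd} needs neither homogeneity nor any property of the dual.

\begin{example}
Let $\theta$ be as above, and let $\alpha:\F_{25}\to\F_5^\times$ be any function with $\alpha(aw)=\alpha(w)$ for $a\in\F_5^\times$. On $\F_5\times\F_{25}^2\cong\F_{5^5}$ put
$$
f(x,y,w)=\theta(w)\big(\alpha(w)x^2+\Tr_{25/5}(yw)\big).
$$
In the Walsh transform, the sum over $y$ selects a single $w$, and the sum over $x$ is a Gauss sum with sign $\eta(\theta(w)\alpha(w))$. These signs differ for $w=1$ and $w=3$. Thus $f$ is bent, but it is neither weakly regular nor even. Since $D_f$ is a cone, $\C_{D_f}$ is a $[624,5,480]$ code with weight enumerator $1+1300z^{480}+624z^{500}+1200z^{520}$.
\end{example}

For $\delta\in\{0,1,-1\}$ let $S_\delta=\{j\in\F_p:\eta(j)=\delta\}$. Thus $D_{f,S_1}=D_{f,sq}$ and $D_{f,S_{-1}}=D_{f,nsq}$.

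\begin{table}[htbp]
\caption{The weight distribution of $\C_{D_{f,S_\delta}}$ for odd $m$ and $\delta=\pm1$}\label{t:oddsq}
\centering
\begin{tabular}{|c|c|}\hline
Weight & Multiplicity\\\hline
$\frac{(p-1)^2}2p^{m-2}$ & $p^{m-1}-1$\\\hline
$\frac{p-1}2\big((p-1)p^{m-2}+\tau\delta(p+1)p^{(m-3)/2}\big)$ & $n_\delta=\frac{p-1}2(p^{m-1}+\tau\delta p^{(m-1)/2})$\\\hline
$\frac{p-1}2\big((p-1)p^{m-2}+\tau\delta(p-1)p^{(m-3)/2}\big)$ & $\frac{p-1}2(p^{m-1}-\tau\delta p^{(m-1)/2})$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:oddsq}
Let $m$ be odd. The following are equivalent.

{\rm (a)} For both $\delta=1$ and $\delta=-1$, the code $\C_{D_{f,S_\delta}}$ has length $n_\delta$ and the weight distribution in Table \ref{t:oddsq}.

{\rm (b)} Both $D_{f,sq}$ and $D_{f,nsq}$ are cones, and either $p=3$ or $f$ is weakly regular.
\end{theorem}
\begin{pf}
Under either condition both sets are cones, by Lemma \ref{lem:cone}. Hence $D_f$ is a cone and $f^*(0)=0$. For $v\ne0$ we have $\sum_j\eta(j)\eta(j-v)=-1$, and so for $\delta=\pm1$,
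\begin{equation}\label{eq:rho}
\delta\rho_{S_\delta}(v)=\begin{cases}(p-1)/2,&v=0,\\-1,&\eta(-v)=\delta,\\0,&\eta(-v)=-\delta.\end{cases}
\end{equation}
Put $a_\delta(\beta)=\tau\delta X_{S_\delta}(\beta)\in\Z$. Then $a_\delta(0)=(p-1)/2$, and the length is $n_\delta$ by (\ref{eq:N}). By (\ref{eq:wt}), the three rows of Table \ref{t:oddsq} correspond to $a_\delta(\beta)=(p-1)/2$, $-1$ and $0$, in this order.

(b)$\Rightarrow$(a). Suppose first that $f$ is weakly regular. Fix $\beta\ne0$, and let $k_i$ be the number of $z\in\F_p^\times$ with $\eta(-f^*(z\beta))=i$. By (\ref{eq:rho}),
$$
(p-1)a_\delta(\beta)=k_0(p-1)/2-k_\delta .
$$
Adding the two equations and using $k_0+k_1+k_{-1}=p-1$ shows that $p-1$ divides $k_0$. Then $k_0$ is even, so $p-1$ also divides $k_1$ and $k_{-1}$. Thus $a_\delta(\beta)=\delta\rho_{S_\delta}(f^*(\beta))$. Lemma \ref{lem:dual}(i) gives the multiplicities, since $M_v=p^{m-1}+\tau\eta(-v)p^{(m-1)/2}$.

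Suppose next that $p=3$. Then $f$ is even, hence homogeneous with $h=2$. By Lemma \ref{lem:hom}, $a_\delta(\beta)=\tau\tau_f(\beta)\,\delta\rho_{S_\delta}(f^*(\beta))$. By (\ref{eq:rho}), $\delta\rho_{S_\delta}$ is a bijection from $\F_3$ onto $\{0,1,-1\}$. By Lemma \ref{lem:dual}(ii), the factor $\tau\tau_f(\beta)$ equals $-1$ for exactly $r$ elements $\beta$ with each value of $f^*$. It therefore does not affect the distribution of $a_\delta$, and we get the same multiplicities.

(a)$\Rightarrow$(b). Let $p\ge5$. Since $X_{S_0}+X_{S_1}+X_{S_{-1}}=0$, we have $a_1-a_{-1}=-\tau X_{S_0}$. By the proof of Theorem \ref{thm:odd}, this difference is $\pm1$ for exactly $(p-1)p^{m-1}$ nonzero $\beta$, and it is $0$ otherwise. Where it is $\pm1$ we must have $\{a_1,a_{-1}\}=\{0,-1\}$, because $(p-1)/2\ge2$. By Table \ref{t:oddsq}, these $\beta$ exhaust the elements with $a_1\ne(p-1)/2$. At all other $\beta$ we thus have $a_1=a_{-1}=(p-1)/2$. In both cases $a_1+a_{-1}\equiv-1\pmod p$.

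By (\ref{eq:rho}), $\rho_{S_1}(v)-\rho_{S_{-1}}(v)\equiv-1\pmod p$ for every $v$. Hence for $\beta\ne0$,
$$
\sum_{z\in\F_p^\times}\tau_f(z\beta)\equiv X_{S_1}(\beta)-X_{S_{-1}}(\beta)=\tau(a_1(\beta)+a_{-1}(\beta))\equiv(p-1)\tau\pmod p .
$$
So the number of $z\in\F_p^\times$ with $\tau_f(z\beta)\ne\tau$ is divisible by $p$, and it must be $0$.
\end{pf}

\begin{remark}
As in \cite{DD,TLQZH}, one may keep a single element from each $\F_p^\times$-orbit of a cone. This divides the length and all weights in Theorems \ref{thm:even}--\ref{thm:oddsq} by $p-1$.
\end{remark}

\section{Linear codes from homogeneous functions that are not weakly regular}
For homogeneous functions, the whole weight distribution depends only on $\tau$ and on the number of Walsh values with the opposite sign. This was shown in \cite{WWF} when $f^*$ is bent relative to the support of $\W_f$. Lemma \ref{lem:dual} makes that assumption unnecessary.

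\begin{table}[htbp]
\caption{The weight distribution of $\C_{D_{f,S}}$ for homogeneous $t$-plateaued $f$}\label{t:plat}
\centering
\begin{tabular}{|c|c|}\hline
Weight & Multiplicity\\\hline
$(p-1)\big(sp^{m-2}+\tau\kappa(\rho_S(0)-\rho_S(v))\big)$, for each $v\in\F_p$ & $M_v-r-[v=0]$\\\hline
$(p-1)\big(sp^{m-2}+\tau\kappa(\rho_S(0)+\rho_S(v))\big)$, for each $v\in\F_p$ & $r$\\\hline
$(p-1)\big(sp^{m-2}+\tau\kappa\rho_S(0)\big)$ & $q-p^{m-t}$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:plat}
Let $f$ be a homogeneous $t$-plateaued function, let $r=\frac1p\#\{\beta:\tau_f(\beta)=-\tau\}$, and let $S\in\{S_0,S_1,S_{-1}\}$. Then $\C_{D_{f,S}}$ has length $sp^{m-1}+p\kappa\tau\rho_S(0)-e$ and the weight distribution in Table \ref{t:plat}, where the multiplicities of equal weights are added.
\end{theorem}
\begin{pf}
By Lemma \ref{lem:hom}, $f$ is even and $X_S(\beta)=\tau_f(\beta)\rho_S(f^*(\beta))$. By Lemma \ref{lem:dual}(ii), $X_S(0)=\tau\rho_S(0)$. Substitute these in (\ref{eq:N}) and (\ref{eq:wt}). The three rows correspond to $\tau_f(\beta)=\tau$, $-\tau$ and $0$, and Lemma \ref{lem:dual}(ii) gives the multiplicities.
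\end{pf}

Taking $t=0$ and $S=\{0\}$ gives the following.
\begin{corollary}\label{cor:four}
Let $m$ be even and let $f$ be a homogeneous bent function. Then $\C_{D_f}$ has the weight distribution in Table \ref{t:four}.
\end{corollary}

\begin{table}[htbp]
\caption{The weight distribution of $\C_{D_f}$ for homogeneous bent $f$ and even $m$}\label{t:four}
\centering
\begin{tabular}{|c|c|}\hline
Weight & Multiplicity\\\hline
$(p-1)p^{m-2}$ & $p^{m-1}+\tau(p-1)p^{m/2-1}-1-r$\\\hline
$(p-1)(p^{m-2}+\tau p^{m/2-1})$ & $(p-1)(p^{m-1}-\tau p^{m/2-1}-r)$\\\hline
$(p-1)(p^{m-2}+2\tau(p-1)p^{m/2-2})$ & $r$\\\hline
$(p-1)(p^{m-2}+\tau(p-2)p^{m/2-2})$ & $(p-1)r$\\\hline
\end{tabular}
\end{table}

\begin{example}
On $\F_3^4$ let $f=\alpha(w)x_1^2+x_2^2+yw$, where $\alpha(0)=-1$ and $\alpha(\pm1)=1$. Summing over $y$ first shows that $f$ is bent with $\tau=1$ and $r=18$. So $\C_{D_f}$ is a $[32,4,18]$ code with weight enumerator $1+14z^{18}+36z^{20}+12z^{24}+18z^{26}$. In particular, planarity cannot be dropped from Theorem \ref{thm:four} below.
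\end{example}

\section{The sign of the Walsh transform of planar functions}
A function $F:\F_q\to\F_q$ is \emph{planar} if $x\mapsto F(x+w)-F(x)$ is a permutation for every $w\ne0$. Equivalently, every component $f_b(x)=\Tr(bF(x))$ with $b\ne0$ is bent. In this section $F$ is planar, and
$$
W(b,c)=\sum_{x\in\F_q}\zeta^{\Tr(bF(x)+cx)}.
$$
Put $\varepsilon(b,c)=\varepsilon_{f_b}(c)$ for $b\ne0$, and $\varepsilon(0,c)=0$. Since $W(ab,ac)=\sigma_a(W(b,c))$, we have
\begin{equation}\label{eq:gal}
\varepsilon(ab,ac)=\eta(a)^m\varepsilon(b,c)\qquad(a\in\F_p^\times).
\end{equation}
The next lemma uses the divisibility idea behind the degree bounds of Hou \cite{Hou} and of Beierle and Beyne \cite{BB}.

\begin{lemma}\label{lem:coset}
Let $K$ be a coset of an $\F_p$-subspace of $\F_q\times\F_q$ of dimension $k>m/2$. Then $\sum_{(b,c)\in K}\varepsilon(b,c)\equiv0\pmod p$.
\end{lemma}
\begin{pf}
Summing over $K$ before $x$ shows that $\sum_KW(b,c)\in p^k\Z[\zeta]$. Also $W(0,c)\in\{0,q\}$. Divide by $\sqrt{p^*}^{\,m}$ and reduce modulo $1-\zeta$. The quotients of $p^k$ and of $q$ by $\sqrt{p^*}^{\,m}$ are, up to sign, positive powers of $\sqrt{p^*}$. The claim follows from (\ref{eq:walsh}) and Lemma \ref{lem:cyc}(iii).
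\end{pf}

\subsection{Planar functions on $\F_{p^2}$}
Every planar function on $\F_p$ is a polynomial of degree two \cite{Gluck,Hiramine,RS}. According to \cite{BB}, prime fields were the only case with a complete classification. On $\F_{p^2}$, Coulter \cite{Coulter} classified the planar monomials and Feng \cite{Feng} the homogeneous planar functions. Gluck's proof uses Segre's theorem on ovals. We use its analogue in space, due to Barlotti \cite{Barlotti} and Panella \cite{Panella}: for odd $p$, a set of $p^2+1$ points of $\mathrm{PG}(3,p)$ with no three collinear is an elliptic quadric.

\begin{theorem}\label{thm:two}
Every planar function on $\F_{p^2}$ has the form
$$
F(x)=a_0x^2+a_1x^{p+1}+a_2x^{2p}+a_3x+a_4x^p+a_5,\qquad a_i\in\F_{p^2},
$$
and all its components are weakly regular.
\end{theorem}
\begin{pf}
The components are weakly regular by Lemma \ref{lem:div}. By (\ref{eq:gal}), $\varepsilon(b,0)$ depends only on the class of $b$ in $\F_q^\times/\F_p^\times$. By Lemma \ref{lem:coset} with $K=\F_q\times\{0\}$, the sum of these $p+1$ signs is divisible by $p$. The sum is also even, so it is $0$. Hence $(p+1)/2\ge2$ classes have $\tau_{f_b}\equiv-1$, and two of them give a basis of $\F_q$ over $\F_p$. The displayed polynomials are exactly the maps whose coordinates over $\F_p$ have degree at most two. So it suffices to show that a bent function $f$ on $\F_p^2$ with $\tau_f\equiv-1$ has degree at most two.

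Let $g(x)=f(x+x_0)-\ell(x)$, where $x_0$ is any point and $\ell$ is any affine function. Then $g$ is bent with $\tau_g\equiv-1$. For $\beta\ne0$, (\ref{eq:Nbeta}) gives
$$
\#\{x:g(x)=0,\ \Tr(\beta x)=0\}=2-\#\{z\in\F_p:g^*(z\beta)=0\}\le2 .
$$
Thus $f$ agrees with an affine function in at most two points of any affine line. It follows that no three points of
$$
\mathcal O=\{(1:x_1:x_2:f(x_1,x_2)):x_1,x_2\in\F_p\}\cup\{(0:0:0:1)\}
$$
are collinear. So $\mathcal O$ is an elliptic quadric. As it contains $(0:0:0:1)$, its equation has the form $Y_3\Lambda(Y_0,Y_1,Y_2)=\Phi(Y_0,Y_1,Y_2)$, with $\Lambda\ne0$ linear and $\Phi$ quadratic. The plane $Y_0=0$ contains no other point of $\mathcal O$, so $\Lambda(0,Y_1,Y_2)$ vanishes identically. Hence $\Lambda=\lambda Y_0$ with $\lambda\ne0$, and $f(x_1,x_2)=\lambda^{-1}\Phi(1,x_1,x_2)$.
\end{pf}

\subsection{Homogeneous planar functions on $\F_{p^3}$ and $\F_{p^4}$}
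We first recall two elementary facts.
\begin{lemma}\label{lem:h}
If a planar function $F$ satisfies {\rm (\ref{eq:DD})}, then $F(ax)=a^2F(x)$ for all $a\in\F_p$. Moreover, $F(x)=F(x')$ if and only if $x'=\pm x$.
\end{lemma}
\begin{pf}
We may assume $1\le h\le p-1$. Fix $x\ne0$ and $a'\in\F_p^\times$. The map
$$
a\mapsto F((a+a')x)-F(ax)=((a+a')^h-a^h)F(x)
$$
is injective on $\F_p$. So $a\mapsto a^h$ is planar on $\F_p$, and $h=2$ by \cite{Gluck,Hiramine,RS}. For $w\ne0$, the equation $F(x+w)=F(x)$ has the solution $x=-w/2$ and no other. This gives the second claim.
\end{pf}

\begin{theorem}\label{thm:four}
Let $m\in\{3,4\}$, and let $F$ be a planar function satisfying {\rm (\ref{eq:DD})}. Then every component of $F$ is weakly regular.
\end{theorem}
\begin{pf}
By Lemma \ref{lem:h}, each $f_b$ is homogeneous. Lemma \ref{lem:hom} and (\ref{eq:gal}) give
\begin{equation}\label{eq:sym}
\varepsilon(b,ac)=\varepsilon(b,c),\qquad\varepsilon(ab,c)=\eta(a)^m\varepsilon(b,c)\qquad(a\in\F_p^\times).
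\end{equation}
Write $\varepsilon(b)=\varepsilon(b,0)$ and $\Delta(b,c)=(\varepsilon(b)-\varepsilon(b,c))/2$.

\emph{Step 1. For each $b\ne0$ there is $u_b\in\F_q$ such that}
\begin{equation}\label{eq:ub}
\Delta(b,c)=\varepsilon(b)\,[\Tr(u_bc)\ne0]\quad\text{for all }c,\qquad\Tr(bF(u))=0\quad\text{for all }u\in\F_pu_b .
\end{equation}
Let $H=\{c:\varepsilon(b,c)=\varepsilon(b)\}$, a set closed under scalars. Let $U$ be a two-dimensional subspace of $\F_q$, and let $k$ be the number of one-dimensional subspaces of $U$ not contained in $H$. Apply Lemma \ref{lem:coset} to $\{b\}\times U$ if $m=3$, and to $\F_pb\times U$ if $m=4$. By (\ref{eq:sym}), in both cases $p$ divides
$$
\sum_{c\in U}\varepsilon(b,c)=\varepsilon(b)\big(p^2-2(p-1)k\big).
$$
So $k\in\{0,p\}$, which means that $U\cap H$ is $U$ or a one-dimensional subspace. Hence $H$ is a subspace of codimension at most one. Write $H=\{c:\Tr(u_bc)=0\}$. This gives the first part of (\ref{eq:ub}).

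The second part is trivial if $u_b=0$. Otherwise, Lemma \ref{lem:dual}(ii) gives $\sum_{c\notin H}W(b,c)=0$. Therefore
$$
q=\sum_{c\in\F_q}W(b,c)=\sum_{c\in H}W(b,c)=p^{m-1}\sum_{u\in\F_pu_b}\zeta^{\Tr(bF(u))},
$$
and every term of the last sum equals $1$.

Now suppose that some $f_{b_0}$ is not weakly regular. Put $u=u_{b_0}\ne0$ and $y=F(u)$. Then $y\ne0$ by Lemma \ref{lem:h}, and $\Tr(b_0y)=0$ by (\ref{eq:ub}). Take any $b_1$ with $\Tr(b_1y)=1$, and let
$$
L=\begin{cases}\{b_0+ab_1:a\in\F_p\},&m=3,\\ \{b_0+ab_1:a\in\F_p\}\cup\{b_1\},&m=4.\end{cases}
$$

\emph{Step 2. At least $p$ elements $b\in L$ satisfy $\varepsilon(b)=\varepsilon(b_0)$.}

Put $\Sigma(c)=\sum_{b\in L}\Delta(b,c)$ for $c\ne0$. Apply Lemma \ref{lem:coset} to $L\times\F_pc$ if $m=3$, and to $(\F_pb_0+\F_pb_1)\times\F_pc$ if $m=4$. By (\ref{eq:sym}), in both cases
$$
0\equiv\sum_{b\in L}\big(\varepsilon(b)+(p-1)\varepsilon(b,c)\big)\equiv2\Sigma(c)\pmod p .
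$$
Every $b\in L\setminus\{b_0\}$ has $\Tr(bF(u))\ne0$. By (\ref{eq:ub}), $u_b$ is then either zero or linearly independent of $u$. So the mean of $\Delta(b,c)$ over the affine hyperplane $\Tr(uc)=1$ is $0$ or $\pm(p-1)/p$. On that hyperplane $\Delta(b_0,c)=\varepsilon(b_0)$. Thus the mean of $\Sigma$ there is $\varepsilon(b_0)+k'(p-1)/p$ for an integer $k'$. This is nonzero, because $p-1$ does not divide $p$.

Hence some $c$ with $\Tr(uc)=1$ has $\Sigma(c)\ne0$. This $\Sigma(c)$ is a multiple of $p$, and it is a sum of at most $p+1$ terms from $\{0,1,-1\}$. So $\Sigma(c)=\pm p$. By parity, exactly $p$ terms are nonzero, and they are all equal. One of them is $\Delta(b_0,c)=\varepsilon(b_0)$. This proves Step 2.

\emph{Step 3. The contradiction.}

Let $m=3$. Step 2 gives $\varepsilon(b_0+ab_1)=\varepsilon(b_0)$ for all $a\in\F_p$ and all $b_1$ with $\Tr(b_1y)=1$. So $\varepsilon(b)$ is constant on the set $\Tr(by)\ne0$. This contradicts $\varepsilon(ab)=\eta(a)\varepsilon(b)$.

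Let $m=4$. Up to scalars, the elements of $L\setminus\{b_0\}$ are the $p$ elements $b_1+ab_0$ with $a\in\F_p$. By Step 2 and (\ref{eq:sym}),
$$
\varepsilon(b_0)\sum_{a\in\F_p}\varepsilon(b_1+ab_0)\ge p-2\ge1 .
$$
The affine hyperplane $\Tr(by)=1$ is a disjoint union of $p^2$ such lines. So $E=\sum_{\Tr(by)=1}\varepsilon(b)$ satisfies $|E|\ge p^2$. On the other hand, $W(b,0)=p^2\varepsilon(b)$ for $b\ne0$, since $f_b^*(0)=0$. Hence
$$
p^2E=\sum_{x\in\F_q}\ \sum_{\Tr(by)=1}\zeta^{\Tr(bF(x))}=p^3\sum_{j\in\F_p}|F^{-1}(jy)|\,\zeta^j .
$$
The left side is rational, so $|F^{-1}(jy)|$ is the same for all $j\ne0$. By Lemma \ref{lem:h}, $|F^{-1}(0)|=1$ and $|F^{-1}(y)|=2$. Therefore $E=p(1-2)=-p$, a contradiction.
\end{pf}

\subsection{The problem of Ding and Ding}
For even $m$, the functions $x^2$ and $\omega x^2$, with $\omega$ a nonsquare of $\F_q$, have opposite signs $\tau$ and give codes of different lengths \cite{TLQZH}. The question of \cite{DD} must therefore be read up to this sign.

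\begin{corollary}\label{cor:DD}
Let $F$ be a planar function on $\F_q$ satisfying {\rm (\ref{eq:DD})}, and let $f(x)=\Tr(F(x))$.

{\rm (i)} If $m$ is odd, then $\C_{D_f}$ has the same parameters and weight distribution as for $F(x)=x^2$.

{\rm (ii)} If $m\in\{2,4\}$, then $\C_{D_f}$ has the same parameters and weight distribution as for $F(x)=x^2$ or for $F(x)=\omega x^2$.

{\rm (iii)} If $m\ge6$ is even, then $\C_{D_f}$ has the weight distribution in Table \ref{t:four}. The conclusion of {\rm (ii)} holds if and only if $f$ is weakly regular.
\end{corollary}
\begin{pf}
By Lemma \ref{lem:h}, $f$ is a homogeneous bent function, so $D_f$ is a cone. Part (i) follows from Theorem \ref{thm:odd}. Part (ii) follows from Theorems \ref{thm:two}, \ref{thm:four} and \ref{thm:even}. Part (iii) follows from Corollary \ref{cor:four} and Theorem \ref{thm:even}.
\end{pf}

\section{Conclusion}
We have determined exactly which bent functions give the two-weight and three-weight distributions of \cite{TLQZH}. We have also found the weight distributions for all homogeneous plateaued functions. For planar functions, we have proved that all are quadratic when $m=2$, and that those satisfying (\ref{eq:DD}) have weakly regular components when $m=3,4$. The problem of Ding and Ding is thereby solved for odd $m$ and for $m=2,4$.

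We have not proved that the components of every planar function are weakly regular. In particular, the problem of Ding and Ding remains open for even $m\ge6$, where it amounts to showing that $r=0$ in Table \ref{t:four}. Our proof for $m\le4$ rests on the fact that the sign is constant on a hyperplane, and Lemma \ref{lem:coset} does not give this in higher dimensions.

\begin{thebibliography}{99}
\bibitem{Barlotti} A. Barlotti, ``Un'estensione del teorema di Segre--Kustaanheimo,'' \emph{Boll. Un. Mat. Ital.}, vol. 10, 1955.
\bibitem{BB} C. Beierle and T. Beyne, ``A degree bound for planar functions,'' \emph{Combinatorial Theory}, vol. 5, no. 3, paper 17, 2025.
\bibitem{CK} R. Calderbank and W. M. Kantor, ``The geometry of two-weight codes,'' \emph{Bull. London Math. Soc.}, vol. 18, 1986.
\bibitem{CTZ} Y. M. Chee, Y. Tan, and X. D. Zhang, ``Strongly regular graphs constructed from $p$-ary bent functions,'' arXiv:1011.4434.
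\bibitem{Coulter} R. S. Coulter, ``The classification of planar monomials over fields of prime square order,'' \emph{Proc. Amer. Math. Soc.}, vol. 134, 2006.
\bibitem{DD} K. Ding and C. Ding, ``A class of two-weight and three-weight codes and their applications in secret sharing,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Feng} T. Feng, ``On homogeneous planar functions,'' arXiv:1312.3620.
\bibitem{FWXY} T. Feng, B. Wen, Q. Xiang, and J. Yin, ``Partial difference sets from quadratic forms and $p$-ary weakly regular bent functions,'' arXiv:1002.2797.
\bibitem{Gluck} D. Gluck, ``A note on permutation polynomials and finite geometries,'' \emph{Discrete Math.}, vol. 80, 1990.
\bibitem{Hiramine} Y. Hiramine, ``A conjecture on affine planes of prime order,'' \emph{J. Combin. Theory Ser. A}, vol. 52, 1989.
\bibitem{Hou} X.-D. Hou, ``$p$-ary and $q$-ary versions of certain results about bent functions and resilient functions,'' \emph{Finite Fields Appl.}, vol. 10, 2004.
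\bibitem{HLL} J. Y. Hyun, J. Lee, and Y. Lee, ``Explicit criteria for construction of plateaued functions,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{HL} J. Y. Hyun and Y. Lee, ``Characterization of $p$-ary bent functions in terms of strongly regular graphs,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern Number Theory}, 2nd ed. Springer, 1990.
\bibitem{KSW} P. V. Kumar, R. A. Scholtz, and L. R. Welch, ``Generalized bent functions and their properties,'' \emph{J. Combin. Theory Ser. A}, vol. 40, 1985.
\bibitem{MS} S. Mesnager and A. S{\i}nak, ``Several classes of minimal linear codes with few weights from weakly regular plateaued functions,'' arXiv:1808.03877.
\bibitem{OP} F. \"Ozbudak and R. M. Pelen, ``Two or three weight linear codes from non-weakly regular bent functions,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
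\bibitem{Panella} G. Panella, ``Caratterizzazione delle quadriche di uno spazio (tridimensionale) lineare sopra un corpo finito,'' \emph{Boll. Un. Mat. Ital.}, vol. 10, 1955.
\bibitem{RS} L. R\'onyai and T. Sz\H{o}nyi, ``Planar functions over finite fields,'' \emph{Combinatorica}, vol. 9, 1989.
\bibitem{TLQZH} C. Tang, N. Li, Y. Qi, Z. Zhou, and T. Helleseth, ``Linear codes with two or three weights from weakly regular bent functions,'' arXiv:1507.06148.
\bibitem{Ward} H. N. Ward, ``Divisible codes,'' \emph{Arch. Math.}, vol. 36, 1981.
\bibitem{WWF} Y. Wei, J. Wang, and F.-W. Fu, ``Linear codes with few weights from non-weakly regular plateaued functions,'' arXiv:2310.20132.
\bibitem{WHL} Y. Wu, J. Y. Hyun, and Y. Lee, ``Characterization of $p$-ary functions in terms of association schemes and its applications,'' arXiv:2112.06717.
\bibitem{ZLFH} Z. Zhou, N. Li, C. Fan, and T. Helleseth, ``Linear codes with two or three weights from quadratic bent functions,'' \emph{Des. Codes Cryptogr.}, vol. 81, 2016.
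\end{thebibliography}
\end{document}
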